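\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=teal]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
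\newcommand{\C}{\mathbb{C}}
\newcommand{\SM}{{\mathtt s}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\erem}{\hfill$\blacktriangleleft$}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Topological order and KMS states of planar commuting models]{Automatic Local Topological Order and Uniqueness of Low-Temperature KMS States for Planar Commuting Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arbitrary periodic, finite-range, commuting interaction on $\Z^2$ and assume only that it has exactly one frustration-free ground state. We first prove that this forces local topological quantum order, in exact form and with a buffer of constant width, on all simply connected regions. Consequently, the spectral gap of every such model is stable under weak short-range perturbations, and its zero-energy degeneracy on tori is bounded. We then prove a Harnack inequality between low-temperature equilibrium states, with a constant independent of the volume. It shows that every such model has a unique KMS state at all sufficiently low temperatures, which converges to the frustration-free ground state as $\beta\to\infty$. The result covers the non-abelian Kitaev models and the Levin--Wen models, but its proof uses no algebraic description of the excitations. The restriction to low temperatures is necessary.
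\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantum double models of Kitaev \cite{Kit} and the string-net models of Levin and Wen \cite{LW} are the standard lattice realizations of topological order in two dimensions. Their Hamiltonians are periodic sums of commuting local projections, and on the infinite plane each of them has a single state of zero energy, the \emph{frustration-free} (FF) ground state \cite{FN,JNPW}. Nearly everything else that is known about them has been derived from the group or the fusion category used in their construction. In this paper we show that their stability and their low-temperature phase diagram follow from these few qualitative properties alone.

\medskip

At zero temperature, the general theory rests on \emph{local topological quantum order} (LTQO). In its standard form, this condition says that a state with zero energy on a disc and on a surrounding buffer agrees with the FF ground state on the disc, the width of the buffer being independent of the disc. It is the main hypothesis of the stability theorems for the spectral gap \cite{BHM,MZ,NSY}, and variants of it are the starting point of the structure theories in \cite{JNPW,KKR}. It has been verified separately for quantum doubles \cite{Cui} and string-nets \cite{QW,JNPW}, and for parent Hamiltonians of states with a strict area law \cite{KLRS}. LTQO implies uniqueness of the FF ground state. In the opposite direction, uniqueness is equivalent to a qualitative version of LTQO, with no control of the buffer \cite{PPS}. Among commuting models, we know of a uniform converse only in the classical case and for translation-invariant Pauli stabilizer models, where it comes from commutative algebra \cite{Haah}.

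At positive temperatures, one expects that planar topological order does not survive, and in particular that it produces no multiplicity of equilibrium (KMS) states. Alicki, Fannes and Horodecki analyzed this question for the toric code \cite{AFH}. Polo Ojito and Prodan \cite{PP} proved uniqueness of the KMS state of every abelian Kitaev model at every temperature, and the color code is treated in \cite{CJT}. The method of \cite{PP} needs an explicit $C^\ast$-diagonal containing the interaction. Such diagonals are available for stabilizer models \cite{CHPP}, and \cite{PP} raises the problem of reaching the non-abelian Kitaev models and, eventually, arbitrary models of commuting projections. There are related dynamical results for quantum doubles on finite tori \cite{LPP,SCG}, and results on circuit complexity and energy barriers for general planar commuting models \cite{Has,LCP}. They do not determine the set of KMS states. The low-temperature expansion of \cite{Stable} applies to stabilizer models whose small clusters of excitations can be removed locally, and this excludes anyons. For classical systems, low-temperature uniqueness is part of Pirogov--Sinai theory \cite{LM}.

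\medskip

We answer both questions for the whole class. Let a periodic, finite-range, commuting interaction on $\Z^2$ have exactly one FF ground state. Our first main result, Theorem~\ref{th:LTQO}, is that \emph{it satisfies LTQO, exactly and with a constant buffer, on all simply connected regions}. Thus, for this class, LTQO is equivalent to uniqueness of the FF ground state, and it can be dropped from the hypotheses of the stability theorem (Corollary~\ref{co:gap}). Our second main result, Theorem~\ref{th:KMS}, is that \emph{there is $\beta_0<\infty$ such that the model has exactly one KMS state for every $\beta\ge\beta_0$}. The influence of boundary conditions at distance $N$ decays at least exponentially in $N/\log N$. The threshold $\beta_0$ is not explicit, and for general models it cannot be removed (Remark~\ref{re:sharp}).

The first proof starts from the fact that the ground state has zero correlation length. It follows that only a bounded amount of information passes through a neck of bounded size. By the pigeonhole principle, there is a scale at which enlarging the region behind the neck gains less than one bit. For commuting interactions, a failure of LTQO is always witnessed by a projection, and so it is worth a full bit. Hence this enlargement preserves LTQO \emph{without error}, and translation invariance lets us repeat it along paths of any length. The entropy inequality that we use is the one behind the entanglement bootstrap \cite{Kim,SKK}, but we assume neither of its axioms. We pass from paths to discs by erasing spins and projecting them back onto zero energy, an operation also used in \cite{LCP}.

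For the second proof, the obstacle is that an isolated anyon cannot be removed locally, so the usual Peierls argument fails. We show instead that a large square is unlikely to contain more than a fixed number of excitations. This produces circuits free of excitations in two independent copies of the system. We then exchange the copies inside such a circuit, as in the classical disagreement method of van den Berg \cite{vdB}. In the quantum case, the exchange creates excitations along the whole circuit. LTQO on paths provides a partial isometry that removes all but a bounded number of them. The system therefore behaves as if its surface energy were bounded, and uniqueness follows by the comparison principle familiar from one dimension \cite{Ara,Sak}.

\medskip

We finally note that both proofs use the fact that the boundary of a planar region, once cut open, is a path. We do not know whether either theorem holds on $\Z^3$. Uniqueness of KMS states should not be expected on $\Z^4$, where gauge theories with finite abelian group have low-temperature states that are not translation invariant \cite{Bor}.

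\section{Commuting Models with a Unique Frustration-Free Ground State}

The first part of this section fixes the class of models. The second part studies the observables that commute with the interaction, and reformulates LTQO as an inequality between commuting projections. The last part records the entropic properties of the ground state that we need.

\subsection{Planar commuting models}
We use the maximum norm $|\cdot|$ on $\Z^2$ and write $X^{+k}$ for the set of sites at distance at most $k$ from $X$. Each site carries the algebra ${\rm M}_q(\C)$. The observables supported in $X$ form the algebra $\A_X$, and $\A=\A_{\Z^2}$ is the quasilocal algebra. A \emph{face} is a translate of $\{0,1\}^2$. The union of the faces that meet $X$ is $X^{+1}$.

\begin{definition}\label{de:model}
A \emph{planar commuting model} is a family of positive, mutually commuting operators $h_f\in\A_f$, indexed by the faces, which are translates of one another. Let $P_f$ be the projection onto the kernel of $h_f$. A state $\SM$ on $\A$ is a \emph{FF ground state} if $\SM(P_f)=1$ for all $f$. The model is \emph{non-degenerate} if there is exactly one such state.
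\end{definition}

\begin{remark}
Every periodic finite-range interaction with positive commuting terms and finite-dimensional spins can be put in this form. One groups the spins into large blocks, assigns each term periodically to a $2\times2$ square of blocks containing its support, and adds the terms assigned to the same square. Neither the dynamics nor the FF ground states change. In this way Definition~\ref{de:model} includes the Kitaev models of all finite groups and the Levin--Wen models of all unitary fusion categories, which are non-degenerate by \cite{FN,JNPW}. Non-degeneracy does not exclude ground states that are not frustration-free, such as those carrying an anyon. \erem
\end{remark}

Throughout the paper we fix a non-degenerate planar commuting model and denote its FF ground state by $\omega$. Unless stated otherwise, constants depend only on the model. We choose the unit of energy so that, for some $J\ge1$,
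\begin{equation}\label{eq:norm}
\one-P_f\;\le\; h_f\;\le\; J(\one-P_f).
\end{equation}
For a finite set $T$ of faces, let $P_T=\prod_{f\in T}P_f$ and $H_T=\sum_{f\in T}h_f$. When $T$ is the set of all faces meeting a finite set of sites $X$, we write $P[X]$ and $H[X]$ instead. Both belong to $\A_{X^{+1}}$.

Finally, $\tau_X\colon\A\to\A_{\Z^2\setminus X}$ denotes the normalized partial trace over a finite set $X$. Recall that $\tau_X(b)$ is the average of $ubu^*$ over a finite group of unitaries $u\in\A_X$, for instance the generalized Pauli group.

\subsection{The local commutants of the interaction}
For finite $X$, consider the finite-dimensional $C^\ast$-algebra
\[
\Mm_X\;:=\;\{a\in\A_X\mid [a,P_f]=0\text{ for all faces }f\}.
\]
Note that
\begin{equation}\label{eq:compress}
P[X]\,a\,P[X]\in\Mm_{X^{+1}}\qquad\text{for all }a\in\A_X .
\end{equation}
Indeed, $P_f$ is absorbed by $P[X]$ if $f$ meets $X$, and it commutes with $a$ otherwise.

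\begin{proposition}\label{pr:omega}
The state $\omega$ is pure and translation invariant. Moreover:
\begin{enumerate}[{\rm i)}]
\item $\omega$ is multiplicative on each $\Mm_X$;
\item $\omega(ba)=\omega(b)\omega(a)$ if $X$ is finite, $a\in\A_X$, and $b$ is supported outside $X^{+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The FF ground states form a translation-invariant face of the state space, which gives the first statement. Let $(\pi,\Hh,\Omega)$ be the GNS triple of $\omega$. A unit vector fixed by all $\pi(P_f)$ induces the state $\omega$, so by irreducibility it is proportional to $\Omega$. Hence $\pi(x)\Omega=\omega(x)\Omega$ for $x\in\Mm_X$, and i) follows. In ii), $b$ commutes with $P[X]$, so \eqref{eq:compress} gives
$\omega(ba)=\omega(b\,P[X]aP[X])=\omega(b)\omega(a)$.
\end{proof}

Let $Z_X\in\Mm_X$ be the central projection that supports the character $\omega|_{\Mm_X}$. Thus $\omega(Z_X)=1$ and $aZ_X=\omega(a)Z_X$ for all $a\in\Mm_X$. In particular, $Z_{X'}\le Z_X$ if $X\subset X'$.

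\begin{definition}
A finite set $\Delta$ \emph{controls} a finite set $X$ if $P[\Delta]\le Z_X$.
\end{definition}

This relation is invariant under translations, and it persists if $\Delta$ is enlarged or $X$ is reduced. Since $P[\Delta]$ and $Z_X$ commute, it fails exactly when $P[\Delta](\one-Z_X)$ is a non-zero projection. The second part of the next statement is a form of the union lemma of \cite{BPT}.

\begin{proposition}\label{pr:control}
The following hold:
\begin{enumerate}[{\rm i)}]
\item Every finite $X$ is controlled by $X^{+k}$ for some $k$, which may depend on $X$.
\item Let $X\subset\Delta$ be the union of sets $X_1,\dots,X_m$ at mutual distances at least $2$. If $\Delta$ controls each $X_i^{+1}$, then
$P[\Delta]\,a\,P[\Delta]=\omega(a)P[\Delta]$ for all $a\in\A_X$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) The projections $P[X^{+k}](\one-Z_X)$ decrease with $k$. If none of them vanishes, choose a state supported on each. A weak$^*$ limit point is a FF ground state that vanishes on $Z_X$, which contradicts non-degeneracy.

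ii) We may take $a=a_1\cdots a_m$ with $a_i\in\A_{X_i}$. The projection $P[X_i]$ is absorbed by $P[\Delta]$ and commutes with $a_j$ for $j\ne i$. By \eqref{eq:compress},
\[
P[\Delta]aP[\Delta]\;=\;P[\Delta]\prod_i\big(P[X_i]a_iP[X_i]\big)P[\Delta]\;=\;\prod_i\omega(a_i)\,P[\Delta],
\]
and $\prod_i\omega(a_i)=\omega(a)$ by Proposition~\ref{pr:omega}.
\end{proof}

Part i) gives no bound on $k$. Obtaining a bound that does not depend on the size of $X$ is the purpose of Section~\ref{se:LTQO}.

\subsection{Entropies of the ground state}
Let $S(X)$ be the von Neumann entropy of $\omega|_{\A_X}$. For finite sets $B\subset W$, define
\[
I_W(B)\;:=\;S(B)+S(W)-S(W\setminus B).
\]
This is the mutual information between $B$ and any system that purifies $\omega|_{\A_W}$. It is therefore non-negative and, by strong subadditivity \cite{LR}, non-decreasing in $B$.

\begin{lemma}\label{le:neck}
If $F^{+1}\subset W$ and $K\subset W$, then $I_W(F\cup K)\le 2|K|\log q$.
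\end{lemma}

\begin{proof}
The GNS space factorizes as $\Hh=\Hh_W\otimes\Hh'$, where $\A_W=\mathbb B(\Hh_W)$. By irreducibility, the observables outside $W$ are weakly dense in $\mathbb B(\Hh')$. The vector $\Omega$ purifies $\omega|_{\A_W}$, and by Proposition~\ref{pr:omega}\,ii) it induces a product state on $\A_F\otimes\mathbb B(\Hh')$. Thus $I_W(F)=0$. Adding one site to $F$ changes each of $S(F)$ and $S(W\setminus F)$ by at most $\log q$.
\end{proof}

\section{Local Topological Quantum Order}\label{se:LTQO}

We start with a criterion for enlarging a controlled set while keeping the controlling set fixed. We apply it repeatedly to obtain LTQO along paths, and then pass to simply connected regions. The section ends with two consequences at zero temperature.

\subsection{Enlarging a controlled set}
The hypothesis of the next lemma is approximate, but its conclusion is exact. This is what allows it to be iterated indefinitely.

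\begin{lemma}\label{le:bit}
Let $B\subset B'\subset W$ and $Y$ be finite sets. Assume that $Y\cap W=\emptyset$, that no face meets both $Y$ and $B'\setminus B$, and that
\begin{equation}\label{eq:bit}
I_W(B')-I_W(B)\;<\;\log2 .
\end{equation}
If $\Delta\supset W$ controls $W^{+1}$ and $Y\cup B^{+1}$, then $\Delta$ controls $Y\cup B'$.
\end{lemma}

\begin{proof}
Put $Z=Z_{Y\cup B'}$ and suppose that the conclusion fails. Then there is a state $\sigma$ with $\sigma(P[\Delta])=1$ and $\sigma(Z)=0$. By the assumptions on $\Delta$ and Proposition~\ref{pr:control}\,ii), $\sigma$ agrees with $\omega$ on $\A_W$ and on $\Mm_{Y\cup B^{+1}}$. Consider the unital $*$-subalgebra
\[
\Nn\;:=\;\{a\in\A_Y\mid [a,P_f]=0\text{ for all faces $f$ disjoint from }B'\}.
\]
Expanding $Z$ in matrix units of $\A_{B'}$, we see that $Z\in\Nn\otimes\A_{B'}$.

A face disjoint from $B$ is disjoint from $B'$ or from $Y$. In either case its projection commutes with every $x\in\Nn\otimes\A_B$. Hence $P[B]xP[B]\in\Mm_{Y\cup B^{+1}}$ for such $x$. Since $\sigma(P[B])=\omega(P[B])=1$, the states $\sigma$ and $\omega$ agree on $\Nn\otimes\A_B$.

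Let $E\colon\A_Y\to\Nn$ be the trace-preserving conditional expectation, and let $\varrho_0$ and $\varrho_1$ be the density matrices of $\omega\circ(E\otimes{\rm id})$ and $\sigma\circ(E\otimes{\rm id})$ on $\A_Y\otimes\A_W$. They have the same marginal on $Y\cup B$. Their marginals on $Y\cup B'$ are orthogonal, because they give $Z$ the values $1$ and $0$. On $W$, both agree with $\omega$. Introduce an auxiliary bit $R$ and the state
\[
\varrho\;=\;\tfrac12\,|0\rangle\langle0|_R\otimes\varrho_0+\tfrac12\,|1\rangle\langle1|_R\otimes\varrho_1 .
\]
In this state, the mutual informations are $I(R:YB)=0$ and $I(R:YB')=\log2$. Set $C=B'\setminus B$ and $D=W\setminus B'$. In terms of conditional entropies of $\varrho$,
\[
\log 2\;=\;S(C|YB)-S(C|RYB)\;\le\;S(C|B)+S(C|D).
\]
Here we used strong subadditivity in its two forms $S(C|YB)\le S(C|B)$ and $S(C|RYB)+S(C|D)\ge0$. The right side depends only on the marginal on $W$, and it equals $I_W(B')-I_W(B)$. This contradicts \eqref{eq:bit}.
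\end{proof}

\subsection{Paths}
We now find a scale at which \eqref{eq:bit} holds. Fix an integer $m$ with $(m-1)\log2>200\log q$. For each of the four unit coordinate vectors $u$ and for $1\le j\le m$, define
\[
K=\{y: |y|\le2\},\qquad F_j^u=\{y : |y|\le 6^j,\ y\cdot u\ge0\},\qquad W^u=K\cup (F_m^u)^{+1}.
\]
Since $|K|=25$, Lemma~\ref{le:neck} gives
\[
\sum_{j=1}^{m-1}\sum_u\Big(I_{W^u}(K\cup F^u_{j+1})-I_{W^u}(K\cup F^u_j)\Big)\;\le\;200\log q .
\]
All terms are non-negative. We can therefore fix $j\le m-1$ such that
\begin{equation}\label{eq:scale}
I_{W^u}(K\cup F^u_{j+1})-I_{W^u}(K\cup F^u_j)\;<\;\log2\qquad\text{for all four }u .
\end{equation}
Put $d=2\cdot6^j$ and $L=4\cdot 6^m$, so that $L$ is a multiple of $2d$.

From now on we work with the coarse lattice $L\Z^2$. An \emph{edge} is a segment of $L+1$ sites joining two neighboring vertices of $L\Z^2$, and a \emph{cell} is a translate of $[0,L]^2$ by a vector of $L\Z^2$. A \emph{path} is a self-avoiding path made of one or more edges, and a \emph{circuit} is a simple closed curve made of edges. We identify both with their sets of sites. Disjoint paths are at distance at least $L$.

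\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\draw[dashed] (-0.25,-4.2) rectangle (4.2,4.2);
\filldraw[fill=black!8] (0,-2.9) rectangle (2.9,2.9);
\filldraw[fill=black!28] (0,-1.5)--(1.5,-1.5)--(1.5,1.5)--(0,1.5)--(0,0.5)--(-0.5,0.5)--(-0.5,-0.5)--(0,-0.5)--cycle;
\draw (-0.5,0.5)--(-3.5,0.5)--(-3.5,-4.2);
\draw (-0.5,-0.5)--(-2.5,-0.5)--(-2.5,-4.2);
\fill (0,0) circle (3pt);
\node at (-1.7,0) {\small$Y_t$};
\node at (0.8,0.8) {\small$B_t$};
\node at (2.15,2.2) {\small$B'_t$};
\node at (3.4,3.55) {\small$W_t$};
\draw[->] (4.8,0)--(6.2,0) node[right] {\small$u_t$};
\end{tikzpicture}
\caption{One step in the proof of Proposition~\ref{pr:path}, not to scale. The dot is the site $x_t$. The part $Y_t$ already traversed is attached to the growing region through a neck of bounded size.}
\label{fi:step}
\end{figure}

\begin{proposition}\label{pr:path}
There is an integer $r$ such that $\gamma^{+r}$ controls $\gamma^{+2}$ for every path $\gamma$.
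\end{proposition}

\begin{proof}
By Proposition~\ref{pr:control}\,i), there is $r\ge6^m+2$ such that a ball of radius $r$ controls the concentric ball of radius $6^m+2$. Then $\Delta:=\gamma^{+r}$ contains and controls the ball of radius $6^m+2$ around each site of $\gamma$.

Walk along $\gamma$ in unit steps, and let $x_1,\dots,x_n$ be the sites reached after $d,3d,5d,\dots$ steps. The last of them lies $d$ steps before the end, and all of them are at distance at least $d$ from $L\Z^2$. Let $u_t$ be the direction of the walk at $x_t$, and let $\Gamma_t$ be the $2$-neighborhood of the part of $\gamma$ up to $x_t$. Define (see Figure~\ref{fi:step})
\begin{gather*}
B_t=x_t+(K\cup F_j^{u_t}),\qquad B_t'=x_t+(K\cup F_{j+1}^{u_t}),\\
W_t=x_t+W^{u_t},\qquad Y_t=\Gamma_t\setminus(x_t+K).
\end{gather*}

We claim that $Y_t\cap W_t=\emptyset$. A point $y$ of this intersection would satisfy $|y-x_t|\le6^m+1$ and $(y-x_t)\cdot u_t\ge-1$. It would also lie within distance $2$ of a site $z$ already visited, so that $|z-x_t|<L$ and $(z-x_t)\cdot u_t\ge-3$. Since $\gamma$ is self-avoiding, the first inequality places $z$ on the edge containing $x_t$ or on the preceding edge. On the preceding edge we have $(z-x_t)\cdot u_t\le-d<-3$. Thus $z=x_t-iu_t$ with $i\ge0$. This forces $y\in x_t+K$, and the claim follows.

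Since $(B_t'\setminus B_t)^{+1}\subset W_t$, no face meets both $Y_t$ and $B'_t\setminus B_t$. Moreover, $\Delta$ contains and controls $W_t^{+1}$. By \eqref{eq:scale} and the translation invariance of $\omega$, Lemma~\ref{le:bit} gives
\begin{equation}\label{eq:step}
\Delta\text{ controls }\Gamma_t\cup B_t^{+1}\quad\Longrightarrow\quad\Delta\text{ controls }\Gamma_t\cup B_t' .
\end{equation}

From $x_t$ to $x_{t+1}$, the walk makes $d$ steps in the direction $u_t$ and then $d$ steps in a direction other than $-u_t$. The $2$-neighborhood of this stretch lies in $B_t'$. Furthermore, $(x_{t+1}-x_t)\cdot u_t\ge d\ge6^j+1$ and $2d+6^j+1\le6^{j+1}$, so the ball of radius $6^j+1$ around $x_{t+1}$ lies in $B'_t$ as well. Therefore
\begin{equation}\label{eq:nest}
\Gamma_{t+1}\cup B_{t+1}^{+1}\;\subset\;\Gamma_t\cup B'_t .
\end{equation}
The set $\Gamma_1\cup B_1^{+1}$ is controlled by $\Delta$, because it lies within distance $d+2\le6^m$ of $x_1$. By induction, \eqref{eq:step} and \eqref{eq:nest} show that $\Delta$ controls $\Gamma_n\cup B_n'$, and this set contains $\gamma^{+2}$.
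\end{proof}

\begin{corollary}\label{co:heal}
Let $Y$ be a finite, possibly empty, union of disjoint paths.
\begin{enumerate}[{\rm i)}]
\item $P[Y^{+r}]\,a\,P[Y^{+r}]=\omega(a)P[Y^{+r}]$ for all $a\in\A_{Y^{+1}}$.
\item Let $X$ be finite, and let $T$ be a set of faces contained in $X\cup Y^{+1}$. Then the support projection $\Pi$ of $\tau_X(P_T)$ belongs to $\A_{Y^{+1}\setminus X}$ and satisfies $P[Y^{+r}]\le\Pi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part i) follows from Propositions~\ref{pr:path} and~\ref{pr:control}\,ii). In ii), the localization of $\Pi$ is clear. Since $\tau_X(P_T)$ is a finite average of projections, one of which is $P_T$, we have $\Pi\ge P_T$. Hence $\omega(\Pi)=1$, and we apply i) to $a=\Pi$.
\end{proof}

\subsection{Simply connected regions}
Fix an integer $p$ with $pL>r+1$, and let $\Lambda_k$ be the set of sites in $[-kL,kL]^2$. For a circuit $\gamma$, let $\bar\gamma$ be the set of sites on or inside $\gamma$. A \emph{seam face} of $\gamma$ is a face that meets $\bar\gamma$ but is not contained in it. Every seam face meets $\gamma$. Two cells are adjacent if they share an edge. We will use the following standard consequence of planar duality: if a finite non-empty set of cells and its complement are both connected, then the edges separating them form a circuit.

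\begin{theorem}\label{th:LTQO}
For every non-degenerate planar commuting model there is an integer $r_*$ with the following property. Let $X\subset\Z^2$ be finite and connected, and let $\widehat X$ be the union of $X^{+r_*}$ with the finite components of its complement. Then
\[
P[\widehat X]\,a\,P[\widehat X]\;=\;\omega(a)\,P[\widehat X]\qquad\text{for all }a\in\A_X .
\]
In particular, this holds with $\widehat X=X^{+r_*}$ for all rectangles $X$.
\end{theorem}

\begin{proof}
Put $k=(p+1)L$ and $r_*=k+1+L+r$. Take the cells that meet $X^{+(k+1)}$, and add the finite components of the set of remaining cells. The result is bounded by a circuit $\gamma$ such that
\[
X^{+1}\subset\bar\gamma,\qquad \dist(X^{+1},\gamma)>k,\qquad \gamma\subset X^{+(k+1+L)} .
\]
The last inclusion gives $\bar\gamma^{+r}\subset\widehat X$. By Proposition~\ref{pr:control}\,ii), it is enough to prove that $\bar\gamma^{+r}$ controls $X^{+1}$.

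Suppose that it does not, and put $Z=Z_{X^{+1}}$. After a translation by a vector of $L\Z^2$, we may assume that $\bar\gamma$ lies in the half-plane $y_1\le0$ and that $e=\{0\}\times[0,L]$ is an edge of $\gamma$. Choose $n>p+1$ so large that $\Lambda_n$ contains $\bar\gamma^{+(r+1)}$ and controls $X^{+1}$. In the Hilbert space of $\Lambda_{3n}$ there is a vector $\psi_0\ne0$ with $P[\bar\gamma^{+r}]\psi_0=\psi_0$ and $Z\psi_0=0$. We will remove its excitations from $\Lambda_n$ in two steps, without changing the value of $Z$.

Both steps use the following observation. Let $X_i,Y_i,T_i$ be as in Corollary~\ref{co:heal}\,ii), and let $\psi_{i-1}\ne0$ be fixed by $P[Y_i^{+r}]$. Then $\langle\psi_{i-1},\tau_{X_i}(P_{T_i})\psi_{i-1}\rangle>0$, so there is a unitary $v\in\A_{X_i}$ with
\[
\psi_i\;:=\;P_{T_i}\,v\,\psi_{i-1}\;\ne\;0 .
\]
The operator $P_{T_i}v$ commutes with $P_f$ whenever $f$ is disjoint from $X_i$. It commutes with $Z$ if $X_i$ is disjoint from $X^{+1}$.

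First, let $X_1=\Lambda_{3n}\setminus\bar\gamma$, let $Y_1$ be the path formed by the edges of $\gamma$ other than $e$, and let $T_1$ consist of the faces in $\Lambda_{3n}$ that meet $X_1$ but not $e$. Each of these faces is contained in $X_1$ or is a seam face meeting $Y_1$, so the observation applies. The vector $\psi_1$ satisfies $Z\psi_1=0$, and it is fixed by all $P_f$ with $f\subset\Lambda_{3n}$ and $f\cap e=\emptyset$.

Second, let $X_2=[-k,2nL]\times[-k,k]$, let $Y_2$ be the path formed by its top, left and bottom sides, and let $T_2$ consist of the faces that are contained in $X_2$ or meet $Y_2$. Since $\dist(Y_2,e)\ge pL>r+1$, the vector $\psi_1$ is fixed by $P[Y_2^{+r}]$. The set $X_2\cap\bar\gamma$ lies within distance $k$ of the origin, which is a site of $\gamma$. Hence $X_2$ is disjoint from $X^{+1}$, and $Z\psi_2=0$.

A face that meets $\Lambda_n$ either belongs to $T_2$ or is disjoint from $X_2\supset e$. Thus $P[\Lambda_n]\psi_2=\psi_2$, which contradicts $P[\Lambda_n]\le Z$.
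\end{proof}

\begin{corollary}\label{co:gap}
Every non-degenerate planar commuting model has the following properties.
\begin{enumerate}[{\rm i)}]
\item Let $\Phi(x,n)$ be self-adjoint and supported in the ball of radius $n$ around $x$, with $\|\Phi(x,n)\|\le Ce^{-\mu n^\theta}$ for some $C,\mu>0$ and $\theta\in(0,1]$. For each $g\in(0,1)$ and all sufficiently small $|\varepsilon|$, the interaction $h+\varepsilon\Phi$ has a ground state whose GNS Hamiltonian has a one-dimensional kernel and a spectral gap of at least $g$.
\item On all sufficiently large rectangular tori, the dimension of the kernel of $\sum_fh_f$ is at most $q^{(2r_*+8)^2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
i) This is the conclusion of \cite[Theorem~2.9]{NSY}. That theorem applies to a bounded finite-range frustration-free interaction under three assumptions. The GNS Hamiltonian of $\omega$ must have a gap larger than $g$, and the gaps of the Hamiltonians of balls must decay at most polynomially. Here all these gaps are at least $1$, by commutativity and \eqref{eq:norm}. Finally, the ground state projection $Q_n$ of a ball of radius $n$ must satisfy
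\[
\|Q_naQ_n-\omega(a)Q_n\|\;\le\;\|a\|\,(1+k)^2\,G_0(n-k)
\]
for $a$ in the concentric ball of radius $k\le n$, where $G_0$ has a sufficiently high finite moment. By Theorem~\ref{th:LTQO}, the left side vanishes for $n-k>r_*$, so we can take $G_0(t)=2e^{r_*-t}$.

ii) We use the argument of \cite{BPT}. Let $w=2r_*+4$. Take a horizontal and a vertical strip of width $w$ around the torus, and let $C$ be the square of side $w+4$ centered on their intersection. Let $B$ be the union of the strips with $C$ removed, and let $A$ be the complement of $B\cup C$. Then $A$ lies in a rectangle, and $B$ consists of two rectangles at distance at least $2$. The $(r_*+1)$-neighborhood of each of these three rectangles embeds in the torus, so Theorem~\ref{th:LTQO} applies to them. Suppose the kernel is non-zero, and purify its maximally mixed state by a system $R$. Arguing as in Proposition~\ref{pr:control}\,ii), we get $I(R:A)=I(R:B)=0$. Hence
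$2S(R)=S(BC)-S(A)+S(AC)-S(B)\le2S(C)\le2(w+4)^2\log q$.
\end{proof}

\section{The Set of KMS States at Low Temperature}

This section determines the KMS states for large $\beta$. We first introduce a local form of the KMS condition, which accommodates boundary conditions. We then show that excitations do not percolate, and use this to compare any two equilibrium states.

\subsection{KMS states}
Since the interaction is commuting, the dynamics acts on $y\in\A_X$ by $\alpha_t(y)=e^{\ii tH[X]}ye^{-\ii tH[X]}$. This element belongs to $\A_{X^{+1}}$ and is entire in $t$.

\begin{definition}
Let $\beta>0$ and let $\Lambda$ be finite. A state $\SM$ on $\A$ is \emph{$\beta$-KMS in $\Lambda$} if
\begin{equation}\label{eq:KMS}
\SM(yx)\;=\;\SM\big(x\,\alpha_{\ii\beta}(y)\big)\qquad\text{for all }y\in\A_\Lambda,\ x\in\A .
\end{equation}
\end{definition}

The $\beta$-KMS states in the usual sense are those that are $\beta$-KMS in every finite set, and at least one exists \cite{BR}. The Gibbs state of $H_T$, extended by the trace, is $\beta$-KMS in $\Lambda$ whenever $T$ contains all faces meeting $\Lambda$. We omit $\beta$ when it is fixed. By \eqref{eq:KMS}, an $\alpha$-invariant element of $\A_\Lambda$ can be moved cyclically under $\SM$.

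\begin{lemma}\label{le:KMS}
Let $\SM$ be KMS in $\Lambda$.
\begin{enumerate}[{\rm i)}]
\item If $b$ is supported outside $\Lambda^{+1}$ and $\SM(b^*b)>0$, then $\SM(b^*\cdot b)/\SM(b^*b)$ is KMS in $\Lambda$.
\item If $X^{+1}\subset\Lambda$, there is a positive functional $\varphi$ such that $\SM(x)=\varphi\big(\tau_X(e^{-\beta H[X]}x)\big)$ for all $x\in\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) For $y\in\A_\Lambda$, both $y$ and $\alpha_{\ii\beta}(y)$ commute with $b$ and $b^*$.

ii) Let $H=H[X]$ and $\varphi(x)=\SM(e^{\beta H}x)=\SM(e^{\beta H/2}xe^{\beta H/2})$. For $a\in\A_X$, the element $y=e^{\beta H}ae^{-\beta H}$ lies in $\A_\Lambda$, and $\alpha_{\ii\beta}(y)=a$. Thus $\varphi(ax)=\SM(ye^{\beta H}x)=\varphi(xa)$. It follows that $\varphi\circ\tau_X=\varphi$.
\end{proof}

\subsection{Thermal excitations}
The projections $P_f$ commute, so any state defines a random set of \emph{excited} faces, namely those where $P_f$ takes the value $0$. We identify events that depend on finitely many faces with the corresponding projections. Let $\nu_k$ be the number of excited faces that meet $\Lambda_k$. An edge $e$ is \emph{dirty} if some excited face meets $e^{+r}$, and \emph{clean} otherwise. Let $c_1\ge1$ bound the number of edges that a single face can make dirty.

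In the next proposition, it is essential that $n_0$ does not depend on $\ell$.

\begin{proposition}\label{pr:few}
There is $n_0$ with the following property. For every integer $\ell\ge1$ there are an integer $M>\ell$ and a constant $C$ such that
\[
\SM(\nu_\ell\ge n_0)\;\le\;Ce^{-\beta}
\]
for all $\beta>0$ and all states $\SM$ that are $\beta$-KMS in $\Lambda_M$.
\end{proposition}

\begin{proof}
Put $c_2=2J(L+2)c_1$ and $n_0=4c_2$. Choose $M=\ell+2pi$, with $i$ so large that $(1+\frac1{2c_2})^i$ exceeds $(2ML+2)^2$, the number of faces meeting $\Lambda_M$. Fix a configuration of excited faces meeting $\Lambda_M$ with $\nu_\ell\ge n_0$, and let $Q$ be its projection. There are finitely many configurations, so it suffices to bound $\SM(Q)$.

We claim that there is $k\in[\ell+p,M-p]$ with
\begin{equation}\label{eq:excess}
\nu_k\;\ge\;\eta_k+1,\qquad\text{where}\quad \eta_k:=c_2(\nu_{k+p}-\nu_{k-p}+1).
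\end{equation}
Otherwise $\nu_{k-p}\le\nu_k\le c_2(\nu_{k+p}-\nu_{k-p}+2)$ for all these $k$. As $\nu_{k-p}\ge4c_2$, this gives $\nu_{k+p}\ge(1+\frac1{2c_2})\nu_{k-p}$. Iterating $i$ times contradicts the choice of $M$.

Let $X=\Lambda_k$, with boundary circuit $\gamma$, and let $H=H[X]$. A face that meets $\gamma^{+r}$ meets $\Lambda_{k+p}$ but not $\Lambda_{k-p}$. Hence $\gamma$ has at most $c_1(\nu_{k+p}-\nu_{k-p})$ dirty edges. Delete them from $\gamma$, or delete one arbitrary edge if there are none. The remaining edges form a union $Y$ of disjoint paths, and $Q\le P[Y^{+r}]$.

Let $T$ consist of the faces that are contained in $X$ or meet $Y$. Every other face meeting $X$ meets a deleted edge, and each edge meets $2(L+2)$ faces. Therefore $HP_T\le\eta_kP_T$, and $e^{-\beta H}\ge e^{-\beta\eta_k}P_T$. Let $\Pi$ be the support projection of $\tau_X(P_T)$, and let $\lambda>0$ be its smallest non-zero eigenvalue, which does not depend on $\beta$ or $\SM$. Then
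\[
\tau_X(e^{-\beta H})\;\ge\;\lambda e^{-\beta\eta_k}\,\Pi .
\]
By Corollary~\ref{co:heal}\,ii), $Q\le\Pi=\tau_X(\Pi)$. Since $e^{-\beta H}Q\le e^{-\beta\nu_k}Q$, we obtain from \eqref{eq:excess} that
\[
\tau_X(e^{-\beta H}Q)\;\le\;e^{-\beta\nu_k}\,\Pi\;\le\;\lambda^{-1}e^{-\beta}\,\tau_X(e^{-\beta H}).
\]
Lemma~\ref{le:KMS}\,ii) now gives $\SM(Q)\le\lambda^{-1}e^{-\beta}$.
\end{proof}

A \emph{chain} is a sequence of distinct cells in which consecutive cells share a dirty edge. The cells are naturally labeled by $\Z^2$, and the \emph{span} of a chain is the distance between the labels of its first and last cells.

\begin{proposition}\label{pr:perc}
There are integers $\ell>p$ and $M_1>\ell$, and a number $\beta_0\ge1$, with the following property. Let $\Uu$ be a finite set of cells, let $\beta\ge\beta_0$, and let $\SM$ be $\beta$-KMS in the $M_1L$-neighborhood of the union of these cells. For every $z\in\Uu$ and every integer $k\ge\ell$, the probability that $\Uu$ contains a chain starting at $z$ with span at least $k$ is at most $e^{-k}$.
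\end{proposition}

\begin{proof}
Take $\ell>\max(p,c_1n_0)$. Let $M$ and $C$ be given by Proposition~\ref{pr:few} for the integer $3\ell$, and put $M_1=M+\ell$. Group the cells into $\ell\times\ell$ blocks. Call the block with lower left corner $v$ \emph{bad} if at least $n_0$ excited faces meet $v+\Lambda_{3\ell}$.

Consider a chain as in the statement. Each of its cells belongs to a stretch of $\ell$ consecutive steps. If that cell lies in the block at $v$, the stretch crosses $\ell$ distinct dirty edges inside $v+\Lambda_{2\ell}$. This requires at least $\ell/c_1\ge n_0$ excited faces meeting $v+\Lambda_{3\ell}$. Thus every block visited by the chain is bad. In particular, there is a self-avoiding sequence of $i=\lfloor k/\ell\rfloor+1$ consecutively adjacent bad blocks, starting at the block of $z$, each of which contains a cell of $\Uu$.

There are at most $4^i$ candidate sequences. In each of them we can select at least $i/c_3$ blocks whose squares $v+\Lambda_{M+1}$ are disjoint, where $c_3$ depends only on $M$ and $\ell$. The event that the block at $v$ is bad is supported in $v+\Lambda_M$, and $\SM$ is KMS in this square. By Lemma~\ref{le:KMS}\,i), it remains so after conditioning on the badness of other selected blocks. By Proposition~\ref{pr:few} and its translates, the required probability is at most $4^i(Ce^{-\beta})^{i/c_3}$ once $Ce^{-\beta}\le1$. For $\beta_0$ large, this is at most $e^{-\ell i}\le e^{-k}$.
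\end{proof}

\subsection{Uniqueness of the KMS state}
For a real number $t\ge 0$, let $\Sigma_t=\{y\in\Z^2:|y|\le t\}$. The following Harnack inequality is the key estimate.

\begin{theorem}\label{th:Harnack}
There are constants $\beta_0,c>0$ with the following property. If $\beta\ge\beta_0$ and $t\ge2$, and if $\SM$ and $\SM'$ are $\beta$-KMS in $\Sigma_{t+c\log t}$, then
\[
\SM(a)\;\le\;e^{c\beta}\,\SM'(a)\qquad\text{for all positive }a\in\A_{\Sigma_t}.
\]
\end{theorem}

\begin{proof}
Consider the doubled model on $\A\otimes\A$, with interaction $h_f\otimes\one+\one\otimes h_f$ and kernel projections $P_f\otimes P_f$. Both marginals of a FF ground state of this model equal the pure state $\omega$. Hence the doubled model is non-degenerate, with FF ground state $\hat\omega=\omega\otimes\omega$, and all previous results apply to it. \emph{In this proof, the symbols $h_f,P_f,H_T,P_T,\alpha$, the coarse lattice, and the constants $J,L,r,p,\ell,M_1,\beta_0$ refer to the doubled model.}

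Put $n=\lceil t/L\rceil$, so that $a\in\A_{\Lambda_n}$, and let
\[
n_1=n+M_1+2,\qquad N=n_1+\lceil\log(32n_1)\rceil+\ell .
\]
If $c$ is large, then $\Lambda_{N+M_1+1}\subset\Sigma_{t+c\log t}$ for all $t\ge2$. The state $\hat\SM=\SM\otimes\SM'$ is then KMS in $\Lambda_{N+M_1+1}$. We may assume that $\SM(a)>0$.

\smallskip
\emph{Step 1: a clean circuit.}
Let $\Kk$ consist of the cells contained in $\Lambda_{n_1}$ and the cells $z_i=[iL,(i+1)L]\times[0,L]$ with $n_1\le i<N-\ell$. Call a cell \emph{outer} if it is not contained in $\Lambda_N$. Let $\mathcal E$ be the event that no chain joins $\Kk$ to an outer cell.

Let $\Uu$ be the set of cells contained in $\Lambda_{N+1}$ but not in $\Lambda_{n_1-1}$. A chain from $\Kk$ to an outer cell contains such a chain that lies in $\Uu$. Thus $\mathcal E$ depends only on the set $\Ff$ of faces that meet $\Lambda_{N+p+1}$ but not $\Lambda_n$. In particular, it commutes with $a\otimes\one$. By Lemma~\ref{le:KMS}\,i) with $b=a^{1/2}\otimes\one$, Proposition~\ref{pr:perc} applies to $\Uu$ and the state $\hat\SM(b\,\cdot\,b)/\SM(a)$. In this state, $\mathcal E$ fails with probability at most
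\[
8n_1\,e^{-(N-n_1)}+\sum_{k>\ell}e^{-k}\;\le\;\tfrac12 .
\]
For $\xi\subset\Ff$, let $Q_\xi$ be the event that $\xi$ is the set of excited faces in $\Ff$. We have shown that
\begin{equation}\label{eq:half}
\tfrac12\,\SM(a)\;\le\;\sum_{\xi\in\mathcal E}\hat\SM\big(Q_\xi\,(a\otimes\one)\big).
\end{equation}

Fix $\xi\in\mathcal E$, and regard the faces outside $\Ff$ as not excited. Let $\Dd$ be the set of cells that are outer or are joined to an outer cell by a chain. It is connected and disjoint from the connected set $\Kk$. Consider the component of the complement of $\Dd$ that contains $\Kk$. It is finite and its own complement is connected, so it is bounded by a circuit $\gamma$, with $\Lambda_{n_1}\subset\bar\gamma\subset\Lambda_N$. By the definition of $\Dd$, all edges of $\gamma$ are clean. The faces meeting $\gamma^{+r}$ belong to $\Ff$, and therefore
\begin{equation}\label{eq:clean}
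Q_\xi\;\le\;P[\gamma^{+r}].
\end{equation}
Since $z_{N-\ell-1}$ lies inside $\gamma$, the circuit contains one of the edges $\{iL\}\times[0,L]$ with $N-\ell\le i\le N$. Choose one and call it $e$. Let $\Gg$ be the set of faces that meet at least one of these $\ell+1$ edges. This set does not depend on $\xi$, and its cardinality $g$ does not depend on $N$.

\smallskip
\emph{Step 2: exchanging the two copies.}
Let $Y$ be the path formed by the edges of $\gamma$ other than $e$. Divide the seam faces of $\gamma$ into the set $T$ of those that meet $Y$ and the set $G\subset\Gg$ of the others. Let $U=U^*=U^{-1}$ be the operator that exchanges the two copies at each site of $\bar\gamma$. If $\rho$ is the density matrix of $\omega$ on $\bar\gamma$, the Cauchy--Schwarz inequality gives
\[
\kappa\;:=\;\hat\omega(UP_TU)\;\ge\;|\hat\omega(P_TU)|^2\;=\;\hat\omega(U)^2\;=\;(\Tr\rho^2)^2\;>\;0 .
\]
Define
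\[
V\;:=\;\kappa^{-1/2}\,P_T\,U\,Q_\xi .
\]
As $U$ is a product of on-site unitaries, $UP_TU$ is supported in $Y^{+1}$. By \eqref{eq:clean} and Corollary~\ref{co:heal}\,i),
\begin{equation}\label{eq:iso}
V^*V\;=\;\kappa^{-1}Q_\xi\,(UP_TU)\,Q_\xi\;=\;Q_\xi .
\end{equation}
Thus $V$ is a partial isometry, however small $\kappa$ may be.

If $f$ is not a seam face, then $h_f$ and $P_f$ commute with $U$, and hence with $V$. If $f$ is a seam face, then $f\notin\xi$ and $Vh_f=0$. If $f\in T$, we also have $h_fV=0$. It follows that $\alpha_s(V)=e^{\ii sH_G}V$ for real $s$, so
\begin{equation}\label{eq:flow}
\alpha_{\ii\beta}(V^*)\;=\;V^*e^{\beta H_G},\qquad\text{with}\quad\|H_G\|\le Jg .
\end{equation}
Let $Q_\xi^\circ$ be the event that the excited faces in $\Ff\setminus\Gg$ are those of $\xi\setminus\Gg$. The same relations give $Q^\circ_\xi V=V$, that is, $VV^*\le Q_\xi^\circ$.

The faces of $\Ff$ do not meet $\Lambda_n$, and $\Lambda_n\subset\bar\gamma$. Therefore $V(a\otimes\one)=(\one\otimes a)V$. Consequently, $\one\otimes a$ commutes with $VV^*$. It also commutes with $Q_\xi^\circ$ and $H_G$.

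\smallskip
\emph{Step 3: comparison.}
The operators $V$ and $H_G$ are supported in $\Lambda_{N+p+2}$, where $\hat\SM$ is KMS. Using \eqref{eq:iso}, \eqref{eq:KMS} and \eqref{eq:flow}, we find
\begin{align*}
\hat\SM\big(Q_\xi(a\otimes\one)\big)
&\;=\;\hat\SM\big(V^*(\one\otimes a)V\big)
\;=\;\hat\SM\big((\one\otimes a)VV^*e^{\beta H_G}\big)\\
&\;=\;\hat\SM\big(e^{\beta H_G/2}(\one\otimes a)VV^*e^{\beta H_G/2}\big)
\;\le\;e^{\beta Jg}\,\hat\SM\big((\one\otimes a)\,Q_\xi^\circ\big).
\end{align*}
Since $\sum_\xi Q_\xi^\circ\le2^g\,\one$, inequality \eqref{eq:half} gives $\SM(a)\le2^{g+1}e^{\beta Jg}\,\SM'(a)$. As $\beta\ge1$, the statement follows after increasing $c$.
\end{proof}

We can now prove the second main result.

\begin{theorem}\label{th:KMS}
Every non-degenerate planar commuting model has a unique $\beta$-KMS state $\SM_\beta$ for each $\beta\in[\beta_0,\infty)$. More precisely, let $2\le n\le N$ be integers, and let $k=\lceil c\log N\rceil+1$. If $\SM$ and $\SM'$ are $\beta$-KMS in $\Sigma_N$, then
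\begin{equation}\label{eq:mix}
|\SM(a)-\SM'(a)|\;\le\;2\,\|a\|\,\big(1-e^{-c\beta}\big)^{\lfloor (N-n)/k\rfloor}\qquad\text{for all }a\in\A_{\Sigma_n}.
\end{equation}
\end{theorem}

\begin{proof}
Put $\delta=e^{-c\beta}$ and $\SM_0=\SM$. Suppose that $\SM_i$ is KMS in $\Sigma_{N-ik}$, and that $t:=N-(i+1)k\ge n$. By Theorem~\ref{th:Harnack}, $\SM_i\ge\delta\,\SM'$ on $\A_{\Sigma_{t+1}}$. Hence $(\SM_i-\delta\,\SM')/(1-\delta)$ is a state on this algebra. It satisfies \eqref{eq:KMS} for $y\in\A_{\Sigma_t}$ and $x\in\A_{\Sigma_{t+1}}$. Its product $\SM_{i+1}$ with the tracial state outside $\Sigma_{t+1}$ is therefore KMS in $\Sigma_t$, and
\[
\SM_i-\SM'\;=\;(1-\delta)(\SM_{i+1}-\SM')\qquad\text{on }\A_{\Sigma_n}.
\]
This step can be performed $\lfloor(N-n)/k\rfloor$ times, which proves \eqref{eq:mix}. Letting $N\to\infty$, we see that any two $\beta$-KMS states agree on all local observables.
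\end{proof}

\begin{remark}
If $b\ge0$ is supported outside $\Sigma_{N+1}$, Lemma~\ref{le:KMS}\,i) allows us to apply \eqref{eq:mix} to $\SM_\beta$ and its conditioning by $b^{1/2}$. Thus $|\SM_\beta(ab)-\SM_\beta(a)\SM_\beta(b)|$ is at most $\SM_\beta(b)$ times the right side of \eqref{eq:mix}, regardless of the size of the support of $b$. \erem
\end{remark}

\begin{proposition}
The states $\SM_\beta$ converge to $\omega$ in the weak$^*$ topology as $\beta\to\infty$.
\end{proposition}

\begin{proof}
By uniqueness, $\SM_\beta$ is translation invariant. Proposition~\ref{pr:few} then gives $\SM_\beta(\one-P_f)\le n_0(2\ell L+2)^{-2}+Ce^{-\beta}$ for every $\ell$, with $C$ depending on $\ell$. Letting first $\beta$ and then $\ell$ tend to infinity, we see that every limit point is a FF ground state.
\end{proof}

We close by showing that the restriction on the temperature and the two main hypotheses are needed.

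\begin{remark}\label{re:sharp}
Let $q\ge4$, and let $n_x$ be a fixed projection of rank $q-1$ acting at the site $x$. The commuting projections $n_x$ and $(n_x-n_y)^2$, for nearest neighbors $x,y$, define a non-degenerate model. At $\beta=\log(q-1)$, the entropy of the value $n_x=1$ cancels its on-site energy. The variables $n_x$ then form a zero-field Ising model in which a disagreeing pair has weight $1/(q-1)<\sqrt2-1$. This is the ordered regime, and its two pure phases give distinct KMS states. Hence the uniqueness at all temperatures found in \cite{PP} does not extend to the general class, and $\beta_0$ cannot be chosen independently of the model.

The Ising ferromagnet shows that non-degeneracy cannot be dropped from Theorem~\ref{th:KMS}. Adding a magnetic field at a single site makes its FF ground state unique, but leaves two low-temperature phases and gives no uniform buffer. Hence both main theorems fail without periodicity. \erem
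\end{remark}

\section*{Declarations}
This work is theoretical and involves no data.

\end{document}
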